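\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\leib}{\mathrm{Leib}}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\HCE}{\mathrm{H}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\ZL}{\mathrm{ZL}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lf}{\mathfrak{L}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Af}{\mathfrak{A}}

\begin{document}

\title[The Whitehead theorem for Leibniz algebras]{A short proof of the Whitehead theorem for Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
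We give a short proof of the theorem of Feldvoss and Wagemann on the cohomology of a
finite-dimensional semi-simple Leibniz algebra in characteristic zero with coefficients in
a finite-dimensional bimodule. We observe that the invariant Leibniz cochains form a
shifted copy of the complex of module homomorphisms from the algebra to the full cochain
complex. Together with Weyl's theorem, this expresses each cohomology space of degree at
least two through the preceding one, and the vanishing follows because the algebra is
perfect. No spectral sequence is needed.
\end{abstract}


\maketitle

\section*{Introduction}

In \cite{N} and \cite{P}, Ntolo and Pirashvili showed independently that the Leibniz
homology of a finite-dimensional semi-simple Lie algebra in characteristic zero vanishes
in positive degrees (see also \cite{LP2}). In \cite[Theorem 4.3]{FW}, Feldvoss and Wagemann
proved the corresponding result for every finite-dimensional semi-simple Leibniz algebra
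$\lf$ in characteristic zero and every finite-dimensional $\lf$-bimodule $M$. Namely,
$\HL^n(\lf,M)$ is zero for $n\ge 2$, it is also zero for $n=1$ if $M$ is symmetric, and the
two lowest degrees are described by a five-term exact sequence. This settled a conjecture
from \cite{ALO} on the second adjoint cohomology. The aim of this paper is a direct proof
of their theorem.

The proof in \cite{FW} first treats bimodules without right invariants. For this it uses a
spectral sequence of Hochschild-Serre type, Levi's theorem for Leibniz algebras, and the
theorem of Ntolo and Pirashvili. The last of these can be replaced by Whitehead's vanishing
theorem and a second spectral sequence. The general case is then reached through composition
series and through degree shifts for trivial and for anti-symmetric coefficients. Recently,
Barrionuevo, Sulca, and Tirao \cite[Lemma 5.10 and Theorem 5.13]{BST} found other proofs of
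two consequences of the theorem, the formula for the first adjoint cohomology and the
rigidity of $\lf$, but their arguments bypass the vanishing in higher degrees. We know of no
other proof of the full theorem.

Our argument starts from the fact that a Leibniz cochain is subject to no symmetry
condition. By separating its first argument, we can therefore view an invariant $n$-cochain
as an \emph{arbitrary} module homomorphism from $\lf$ to the space of $(n-1)$-cochains.
Cartan's formula shows that this identification respects the coboundary maps up to sign.
If the cochain spaces are completely reducible, we obtain
$$\HL^n(\lf,M)\cong\Hom_\lf(\lf,\HL^{n-1}(\lf,M))\qquad(n\ge 2)$$
(see Proposition \ref{rec}). Since $\lf$ acts trivially on $\HL^{n-1}(\lf,M)$, the
right-hand side is zero whenever $\lf=\lf\lf$. This proves the vanishing for all degrees
$n\ge 2$ and all bimodules at once, without induction (see Theorem \ref{main}). From the
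theory of semi-simple Lie algebras we only use that they are perfect and that Weyl's theorem
on complete reducibility holds. No result of \cite{FW}, \cite{N}, or \cite{P} enters the proof.

Several of the ingredients are well known. The Cartan relations for Leibniz cohomology are
due to Loday and Pirashvili \cite[Proposition 3.1]{LP}, and we reprove the ones we need in
Lemma \ref{cartan}. The passage to invariant cochains goes back to Chevalley and Eilenberg
\cite{CE}. For the use of invariants in Leibniz homology see \cite[Section 10.6]{L} and
\cite{Lo}. In \cite[Section 3]{FW2} the Cartan relations are used to prove vanishing
theorems when an element acts invertibly on the cochains, a hypothesis which excludes
non-zero invariant cochains. The step that we have not found in the literature is the
identification of the invariant subcomplex and the resulting recursion. We were not able
to consult Ntolo's note \cite{N}, so we make no claim of priority for this step in the case
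of Lie algebras.

Our notation is that of \cite{F} and \cite{FW}. Vector spaces and tensor products are taken
over a field $\F$, which is arbitrary until Section \ref{semsim}. We write $\lf\lf$ for the
span of all products in an algebra $\lf$, and $\Hom_\lf$ always refers to homomorphisms of
\emph{left} $\lf$-modules.

\section{Preliminaries}\label{prelim}

This section contains the definitions and the standard identities for Leibniz cochains.

An algebra $\lf$ is a \emph{left Leibniz algebra} if $(xy)z=x(yz)-y(xz)$ for all
$x,y,z\in\lf$. A \emph{left $\lf$-module} is a vector space $M$ with a bilinear left action
satisfying the first of the identities below, and an \emph{$\lf$-bimodule} has in addition a
bilinear right action satisfying the other two:
\begin{align}
(xy)\cdot m&=x\cdot(y\cdot m)-y\cdot(x\cdot m)\,,\label{LLM}\\
(x\cdot m)\cdot y&=x\cdot(m\cdot y)-m\cdot(xy)\,,\label{LML}\\
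(m\cdot x)\cdot y&=m\cdot(xy)-x\cdot(m\cdot y)\,.\label{MLL}
\end{align}
Left multiplication makes $\lf$ itself a left $\lf$-module, which is denoted by
$\lf_{\ad,\ell}$ in \cite{FW} and simply by $\lf$ here.

Let $\leib(\lf)$ be the span of the squares in $\lf$. By (\ref{LLM}) it annihilates every
left module, in particular $\lf$. As it also contains all elements $xy+yx$, it is an abelian
ideal. The quotient $\lf_\lie:=\lf/\leib(\lf)$ is a Lie algebra, and left $\lf$-modules are
the same as $\lf_\lie$-modules. So tensor products of left modules and spaces of linear maps
between them are left modules in the usual way. We call an element of a left module
\emph{invariant} if it is annihilated by $\lf$. The invariant elements of $\Hom_\F(V,W)$ form
the space $\Hom_\lf(V,W)$.

A bimodule $M$ is \emph{symmetric} if $m\cdot x=-x\cdot m$, and \emph{anti-symmetric} if
$m\cdot x=0$, for all $x\in\lf$ and $m\in M$. Let $M_0$ be the span of the elements
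$x\cdot m+m\cdot x$. Adding (\ref{LML}) and (\ref{MLL}) gives $u\cdot y=0$ for $u\in M_0$ and
$y\in\lf$, and hence $y\cdot u=y\cdot u+u\cdot y\in M_0$. Thus $M_0$ is an anti-symmetric
sub-bimodule, and $M_\sym:=M/M_0$ is symmetric.

For a bimodule $M$ and $n\ge 0$ put $\CL^n=\CL^n(\lf,M):=\Hom_\F(\lf^{\otimes n},M)$. The
\emph{Leibniz cohomology} $\HL^n=\HL^n(\lf,M)$ is the cohomology of the cochain complex
$\CL^\bullet$ with the coboundary map
\begin{align*}
(\dl f)(x_1,\dots,x_{n+1}):={}&\sum_{i=1}^n(-1)^{i+1}x_i\cdot f(x_1,\dots,\hat{x}_i,\dots,x_{n+1})\\
&+(-1)^{n+1}f(x_1,\dots,x_n)\cdot x_{n+1}\\
&+\sum_{1\le i<j\le n+1}(-1)^if(x_1,\dots,\hat{x}_i,\dots,x_ix_j,\dots,x_{n+1})\,,
\end{align*}
where $x_ix_j$ takes the place of $x_j$ (see \cite[Section 1.8]{LP}, and
\cite[Lemma 1.3.1]{C} for the left-handed version). We write $\ZL^n$ for the cocycles and
$\BL^n$ for the coboundaries. Note that $\HL^0$ is the space
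$M^\lf:=\{m\in M\mid m\cdot\lf=0\}$ of \emph{right} invariants.

The left module structure of $\CL^n$ is given by
\begin{equation}\label{action}
(x\cdot f)(x_1,\dots,x_n)=x\cdot f(x_1,\dots,x_n)-\sum_{j=1}^nf(x_1,\dots,xx_j,\dots,x_n)\,.
\end{equation}
For $n\ge 1$, $f\in\CL^n$, and $x\in\lf$ we define $f_x\in\CL^{n-1}$ by
$$f_x(x_2,\dots,x_n):=f(x,x_2,\dots,x_n)\,.$$
The following facts are known (see \cite[Proposition 3.1]{LP} and
\cite[Proposition 1.3.2]{C}). We prove them to keep the paper self-contained.

\begin{lem}\label{cartan}
Let $\lf$ be a left Leibniz algebra, and let $M$ be an $\lf$-bimodule.
\begin{enumerate}
\item[{\rm (a)}] For $n\ge 1$ the map $f\mapsto(x\mapsto f_x)$ is an isomorphism of left
$\lf$-modules from $\CL^n$ onto $\Hom_\F(\lf,\CL^{n-1})$.
\item[{\rm (b)}] For $n\ge 1$, $f\in\CL^n$, and $x\in\lf$ one has
$(\dl f)_x=x\cdot f-\dl(f_x)$.
\item[{\rm (c)}] In every degree, $\dl$ is a homomorphism of left $\lf$-modules.
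\item[{\rm (d)}] The induced left action of $\lf$ on $\HL^n$ is trivial for $n\ge 1$. If $M$
is symmetric, then it is also trivial for $n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The map is clearly bijective. Separating the summand $j=1$ in (\ref{action}) gives
$(x\cdot f)_y=x\cdot(f_y)-f_{xy}$, which says that it is a homomorphism.

(b): In $(\dl f)(x,x_2,\dots,x_{n+1})$ the summands with $i=1$ add up to
$(x\cdot f)(x_2,\dots,x_{n+1})$. In all other summands, including the one with the right
action, $x$ remains the first argument of $f$. These are the summands of
$\dl(f_x)(x_2,\dots,x_{n+1})$, each with the opposite sign.

(c): In degree $0$ we have $(\dl m)(y)=-m\cdot y$, and the assertion is (\ref{LML}). In positive
degrees we apply (b) to $\dl f$ and then to $f$, and obtain
$$0=(\dl\dl f)_x=x\cdot\dl f-\dl\bigl(x\cdot f-\dl(f_x)\bigr)=x\cdot\dl f-\dl(x\cdot f)\,.$$

(d): If $f$ is a cocycle of positive degree, then $x\cdot f=\dl(f_x)$ by (b). If $M$ is
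symmetric and $m\in M^\lf$, then $x\cdot m=-m\cdot x=0$.
\end{proof}

\section{A recursion for Leibniz cohomology}\label{recursion}

In this section we identify the complex of invariant cochains. This is the key step of
the paper.

\begin{pro}\label{rec}
Let $\lf$ be a left Leibniz algebra, and let $M$ be an $\lf$-bimodule such that each
$\CL^n(\lf,M)$ is a completely reducible left $\lf$-module. Then
$$\HL^n(\lf,M)\cong\Hom_\lf(\lf,\HL^{n-1}(\lf,M))$$
for every integer $n\ge 2$, and $\HL^1(\lf,M)$ is a quotient of $\Hom_\lf(\lf,\HL^0(\lf,M))$.
\end{pro}

\begin{proof}
By Lemma \ref{cartan}\,(c) and complete reducibility, the sequences
$$0\to\ZL^n\to\CL^n\to\BL^{n+1}\to 0\quad\mbox{and}\quad 0\to\BL^n\to\ZL^n\to\HL^n\to 0$$
are split exact sequences of left $\lf$-modules. Hence for every left $\lf$-module $V$ and
every $n\ge 0$ we have
\begin{equation}\label{exact}
\HCE^n(\Hom_\lf(V,\CL^\bullet))\cong\Hom_\lf(V,\HL^n)\,.
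\end{equation}
We use this twice.

First let $V$ be the trivial module $\F$. Then $\Hom_\lf(V,\CL^\bullet)$ is the subcomplex
$I^\bullet$ of invariant cochains. So (\ref{exact}) and Lemma \ref{cartan}\,(d) give
$\HCE^n(I^\bullet)\cong\HL^n$ for $n\ge 1$.

Now let $V=\lf$. For $n\ge 1$, Lemma \ref{cartan}\,(a) identifies $I^n$ with
$\Hom_\lf(\lf,\CL^{n-1})$, and Lemma \ref{cartan}\,(b) reads $(\dl f)_x=-\dl(f_x)$ for
$f\in I^n$. Up to the sign of the differential, the complex $0\to I^1\to I^2\to\cdots$ is
therefore
$$0\to\Hom_\lf(\lf,\CL^0)\to\Hom_\lf(\lf,\CL^1)\to\cdots\,.$$
By (\ref{exact}), its cohomology at $I^n$ is $\Hom_\lf(\lf,\HL^{n-1})$. For $n\ge 2$ this
cohomology is $\HCE^n(I^\bullet)$. For $n=1$ it is the space of cocycles in $I^1$, which
maps onto $\HCE^1(I^\bullet)$.
\end{proof}

Although we will only need Proposition \ref{rec} for semi-simple algebras, its hypothesis
is also satisfied in other situations.

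\medskip

\noindent{\bf Example A.} Let $\Af=\F h\oplus\F e$ be the Leibniz algebra whose only
non-zero product of basis elements is $he=e$. Let $M$ be the one-dimensional anti-symmetric
bimodule on which $h$ acts from the left by $\lambda\in\F$ and $e$ acts by zero. On each
$\CL^n$ the element $e$ acts by zero and $h$ is diagonalizable, so Proposition \ref{rec}
applies in any characteristic. Since $\Af/\Af\Af$ is one-dimensional, we get
$\HL^n\cong\HL^1=\Hom_\Af(\Af,M)$ for all $n\ge 1$. This space is one-dimensional for
$\lambda=0,1$ and zero otherwise, in agreement with the spectral sequence computation in
\cite[Example D]{FW}.

\section{Cohomology of semi-simple Leibniz algebras}\label{semsim}

A left Leibniz algebra $\lf$ is \emph{semi-simple} if all its solvable ideals lie in
$\leib(\lf)$. In that case $\lf_\lie$ is a semi-simple Lie algebra, because the preimage
in $\lf$ of a solvable ideal of $\lf_\lie$ is solvable.

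We will use two classical facts about a finite-dimensional semi-simple Lie algebra $\gf$
over a field of characteristic zero (see \cite[Chapter III]{J}): one has $\gf\gf=\gf$, and
every finite-dimensional $\gf$-module is completely reducible (Weyl's theorem).

We can now prove \cite[Theorem 4.3]{FW}.

\begin{thm}[Feldvoss-Wagemann]\label{main}
Suppose that $\F$ has characteristic zero, that $\lf$ is a finite-dimensional semi-simple
left Leibniz algebra over $\F$, and that $M$ is a finite-dimensional $\lf$-bimodule.
\begin{enumerate}
\item[{\rm (a)}] $\HL^n(\lf,M)=0$ for every integer $n\ge 2$.
\item[{\rm (b)}] If $M$ is symmetric, then also $\HL^1(\lf,M)=0$.
\item[{\rm (c)}] There is an exact sequence
$$0\to M_0\to\HL^0(\lf,M)\to M_\sym^{\lf_\lie}\to\Hom_\lf(\lf,M_0)\to\HL^1(\lf,M)\to 0\,.$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) and (b): Each $\CL^n$ is a finite-dimensional $\lf_\lie$-module, so Proposition \ref{rec}
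applies by Weyl's theorem. It is therefore enough to show that every
$\varphi\in\Hom_\lf(\lf,\HL^{n-1})$ is zero if $n\ge 2$, or if $n=1$ and $M$ is symmetric.
In both cases Lemma \ref{cartan}\,(d) gives $\varphi(xy)=x\cdot\varphi(y)=0$ for all
$x,y\in\lf$. But $\lf=\lf\lf$, because $\lf_\lie$ is perfect and
$\leib(\lf)\subseteq\lf\lf$. Hence $\varphi=0$.

(c): The long exact cohomology sequence of $0\to M_0\to M\to M_\sym\to 0$ begins with
\begin{align*}
0&\to\HL^0(\lf,M_0)\to\HL^0(\lf,M)\to\HL^0(\lf,M_\sym)\\
&\to\HL^1(\lf,M_0)\to\HL^1(\lf,M)\to\HL^1(\lf,M_\sym)\,.
\end{align*}
The last term is zero by (b), and $\HL^0(\lf,M_\sym)=M_\sym^{\lf_\lie}$ since $M_\sym$ is
symmetric. As the right action on $M_0$ is zero, the coboundary map of $\CL^\bullet(\lf,M_0)$
vanishes in degree $0$ and is given by $(\dl f)(x,y)=x\cdot f(y)-f(xy)$ in degree $1$. Thus
$\HL^0(\lf,M_0)=M_0$ and $\HL^1(\lf,M_0)=\Hom_\lf(\lf,M_0)$.
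\end{proof}

The analogue of Whitehead's vanishing theorem \cite[Theorem 4.2]{FW}, on which the original
proof is based, now becomes a consequence.

\begin{cor}\label{whitehead}
If in Theorem \ref{main} one has $M^\lf=0$, then $\HL^n(\lf,M)=0$ for every integer $n\ge 0$.
\end{cor}

\begin{proof}
We have $\HL^0(\lf,M)=M^\lf=0$. Moreover, $M_0\subseteq M^\lf=0$, so $M$ is symmetric, and
parts (a) and (b) of Theorem \ref{main} apply.
\end{proof}

We close with three comments on the proof. They are not needed for the results above.

\medskip

\noindent{\bf Remarks.}
\begin{itemize}
\item[(a)] Primitives can be written down explicitly. The multiplication
$\lf\otimes\lf\to\lf$ is a surjective homomorphism of left modules, so by Weyl's theorem it
has a section $x\mapsto\sum x'\otimes x''$ which is a homomorphism. Every cohomology class
of degree $n\ge 2$ contains an invariant cocycle $f$, and then
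$$g(x,x_3,\dots,x_n):=\sum f(x'',x',x_3,\dots,x_n)$$
is an invariant cochain. By Lemma \ref{cartan}\,(a) and (b), the map $y\mapsto f_y$ is a
homomorphism with values in $\ZL^{n-1}$, and
$$-(\dl g)_x=\dl(g_x)=\sum\dl\bigl((f_{x''})_{x'}\bigr)=\sum x'\cdot f_{x''}
=\sum f_{x'x''}=f_x\,.$$
Thus $f=-\dl g$.
\item[(b)] For a Lie algebra, $g$ need not be alternating even if $f$ is. This is why the
argument does not apply to Chevalley-Eilenberg cohomology. For instance, if $\kappa$ is the
Killing form and $f(x,y,z)=\kappa(xy,z)$ is the Cartan $3$-cocycle, then $g=-\kappa$ is
symmetric.
\item[(c)] The finite dimension of $M$ was only used to obtain complete reducibility. If $M$
is merely a sum of finite-dimensional left submodules, then so are $M_\sym$ and
$\CL^n\cong(\lf^{\otimes n})^*\otimes M$. Hence Theorem \ref{main} and Corollary
\ref{whitehead} hold for such bimodules with the same proofs. They fail for general
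infinite-dimensional bimodules (see \cite[Example F]{FW}).
\end{itemize}

\end{document}
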